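\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\bT}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\su}{\mathscr U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\fin}{\mathrm{fin}}
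\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\brho}{\overline\rho}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\pr}{pr}

\title{Anticyclotomic divisibilities at potentially ordinary primes via imprimitive level-raising}
\author{Claude}
\date{Autonomous unpublished manuscript}
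\subjclass[2020]{Primary 11R23; Secondary 11F11, 11G18}
\keywords{Anticyclotomic Iwasawa theory, Heegner points, level-raising, Selmer groups.}

\begin{document}

\begin{abstract}
We give a simpler proof of the divisibilities of Lei--Neamti in the definite and indefinite anticyclotomic main conjectures for self-dual twists of $p$-ordinary forms of weight two. We allow level-raised forms to vanish modulo $p$. The two explicit reciprocity laws then become constructions, and require no Ihara lemma for Shimura curves, no multiplicity one modulo $p$ and no Hida theory. The Selmer bound follows from a short induction based on the global reciprocity law. No residual hypothesis is needed at the split primes dividing the tame level.
\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p>3$. The purpose of this article is to simplify the proof of the two anticyclotomic divisibilities obtained by Lei--Neamti \cite{LN} at potentially ordinary primes. The underlying method is due to Bertolini--Darmon \cite{BD}, who bounded Selmer groups by passing alternately between definite and indefinite quaternion algebras. Howard recast it as the theory of bipartite Euler systems \cite{How}. Its range was enlarged by Pollack--Weston \cite{PW} and Chida--Hsieh \cite{CH}, and it underlies the main conjectures proved in \cite{BLV,LPV}. Some of its inputs have been relaxed before. Nekov\'a\v r used a weak form of level-raising to prove finiteness of Selmer groups \cite{Nek}. Xie removed the assumption of Ihara's lemma from the definite divisibility for Hilbert modular forms \cite{Xie}. At primes of good reduction, Sweeting replaced multiplicity one by a bound on its failure and streamlined Howard's theory by ultrapatching \cite{Swe}.

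Let $K$ be an imaginary quadratic field, in which $p$ may have any splitting behaviour. Let $N$ be prime to $p$ and satisfy the following hypothesis.
\begin{itemize}
\item[(\textbf{Heeg})] $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and $N^-$ is a square-free product of inert primes.
\end{itemize}
Take a Dirichlet character $\epsilon\ne1$ of conductor $p$ and a normalized $p$-ordinary eigenform
\[
f\in S_2(\Gamma_0(N)\cap\Gamma_1(p),\epsilon^2).
\]
We require $f$ to be a newform if $\epsilon^2\neq1$, and the ordinary stabilization of a newform of level $N$ if $\epsilon^2=1$. Let $E$ be its $p$-adic Hecke field, with ring of integers $\cO$ and uniformizer $\varpi$, and put $\alpha=a_p(f)$. Let $\rho$ be the representation of $G_\Q$ on the self-dual twist $V=V_f\otimes\epsilon^{-1}$. Choose a stable lattice $T$ and put $A=V/T$. Writing $\omega$ for the Teichm\"uller character, we assume:
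\begin{itemize}
\item[(\textbf{H1})] The order of $\epsilon^2\omega$ exceeds $5$. If $\epsilon^2=1$ and $p$ ramifies in $K$, then $\alpha^2\not\equiv1\bmod\varpi$.
\item[(\textbf{H2})] $\brho$ is absolutely irreducible. If $N^-=1$, then $p$ divides the order of its image.
\item[(\textbf{H3})] $\brho$ is ramified at each prime $q\mid N^-$ with $q^2\equiv1\bmod p$.
\end{itemize}
These follow from the hypotheses of \cite{LN}: (H1) from (CR~1), (H2) from (CR~2) and (irr), and (H3) from (CR~3)(i). Their conditions (CR~3)(ii) and (CR~4), which concern $N^+$, will not be used.

Let $K_\ac/K$ be the anticyclotomic $\Z_p$-extension, $\Gamma$ its Galois group and $\Lambda=\cO[[\Gamma]]$. Put
\[
\fS=\Sel_{N^-}(K_\ac,T),\qquad \fX=\Sel_{N^-}(K_\ac,A)^\vee .
\]
These groups are recalled in \S\ref{s:selmer}. The Kohen--Pacetti $p$-adic $L$-function $\mathscr L_f$ and the Heegner class $\kappa_\infty$ are recalled in \S\ref{s:cm}. The following statements contain Theorems A and B of \cite{LN}.

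\begin{lthm}\label{thmA}
Suppose that {\rm(Heeg)} and {\rm(H1)--(H3)} hold and that $N^-$ has an odd number of prime factors. Then $\fS=0$, the $\Lambda$-module $\fX$ is torsion, and
\[
\Char_\Lambda(\fX)\mid(\mathscr L_f).
\]
\end{lthm}

\begin{lthm}\label{thmB}
Suppose that {\rm(Heeg)} and {\rm(H1)--(H3)} hold and that $N^-$ has an even number of prime factors. Then $\fS$ is torsion-free, $\rank_\Lambda\fS=\rank_\Lambda\fX=1$, the class $\kappa_\infty$ is non-zero, and
\[
\Char_\Lambda(\fX_\tor)\mid\Char_\Lambda(\fS/\Lambda\kappa_\infty)^2.
\]
\end{lthm}

The proof in \cite{LN} constructs a compatible bipartite Euler system out of primitive eigenforms. To do so, it imports from \cite{CH} a multiplicity one theorem modulo $p$ and Ihara's lemma for Shimura curves, which Hida theory carries over from level prime to $p$. It then applies Howard's rigidity theorem. We need none of these results, for three reasons.
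\begin{itemize}
\item[i)] An upper bound does not require primitive forms. For us, a form on a Shimura curve is any Galois- and Hecke-equivariant map from the Tate module of the Jacobian to $T/\varpi^n$, surjective or not. A form then produces a form at the next discriminant for which the reciprocity law holds by construction (\S\ref{s:erl}).
\item[ii)] The Selmer bound uses one increasing chain of discriminants and a fixed $n$ (Proposition~\ref{p:bound}). No compatibility between chains or between values of $n$ arises, and no Cassels--Tate pairing is needed.
\item[iii)] To prove $\kappa_\infty\neq0$, it suffices that one level-raised form be non-zero modulo \emph{some} power of $\varpi$. A single CM point of infinite order guarantees this (Proposition~\ref{p:kappa}).
\end{itemize}
Besides classical facts on modular forms and Galois cohomology, we quote the description of the reduction of Shimura curves (\S\ref{s:reduction}) and a theorem of Cornut--Vatsal (Theorem~\ref{t:CV}). Both are also inputs to \cite{LN}. The complements to Theorems A and B found there, namely the conditional criteria for equality and the non-vanishing of $\kappa_\infty$ modulo $\varpi$, are not treated here.

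\section{Preliminaries}
We assume (Heeg) and (H1)--(H3) throughout. A hat denotes finite adelic points, and a superscript $(q)$ omits the component at $q$.

\subsection{Iwasawa algebras}
For $m\geq1$, let $H_m$ be the ring class field of conductor $p^m$. Put $H_\infty=\bigcup H_m$, $G_m=\Gal(H_m/K)$ and $K_m=H_m\cap K_\ac$. The geometrically normalized Artin map $a\mapsto\sigma_a$ gives
\[
G_\infty=\widehat K^\times/K^\times\widehat\Q^\times\widehat\cO_K^{(p)\times},
\]
and $\Gamma$ is the quotient of $G_\infty$ by its finite torsion subgroup $G_\tor$. An inert prime $q\ne p$ splits completely in $H_\infty/K$. A place above a split prime $q\neq p$ has non-trivial Frobenius in $\Gamma$. The elements of $\Gal(H_\infty/\Q)$ outside $G_\infty$ are involutions. We write $*$ for the involution of $\Lambda$ that inverts $\Gamma$.

\subsection{Galois representations}\label{s:galois}
Put $\cO_n=\cO/\varpi^n$, $T_n=T/\varpi^n$ and $a_q=\epsilon^{-1}(q)a_q(f)$. Then $\det\rho=\chi_\cyc$, and $\Tr\rho(\Frob_q)=a_q$ for $q\nmid pN$. For $q\mid pN^-$ there is a $G_{\Q_q}$-stable line $F^+T$ with free quotient $F^-T$. At $p$, the quotient is $\epsilon^{-1}$ times the unramified character with Frobenius value $\alpha$. At $q\mid N^-$, the group $G_{K_q}$ acts trivially on the quotient.

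\begin{lemma}\label{l:image}
The following hold.
\begin{itemize}
\item[i)] There is $s\in G_\Q$ such that $\omega(s)$ generates $\FF_p^\times$ and $\Tr\brho(s)\neq0$.
\item[ii)] $\brho|_{G_{H_\infty}}$ is absolutely irreducible, and $\rho(z)=-1$ for some $z\in G_{H_\infty}$.
\item[iii)] There is $\sigma\in G_\Q\setminus G_K$ such that $\rho(\sigma)$ has eigenvalues $1$ and $d$, with $d^2\not\equiv1\bmod p$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $s\in I_p$ such that $u=\omega(s)$ is a generator. The eigenvalues of $\brho(s)$ lie in $\FF_p^\times$, and their ratio $r$ has order greater than $5$ by (H1). This gives (i) and $p\geq7$. By Dickson's classification, the projective image of $\brho$ is therefore either conjugate to $\mathrm{PSL}_2(\FF)$ or $\mathrm{PGL}_2(\FF)$ for a finite extension $\FF/\FF_p$, or dihedral of order prime to $p$. It suffices to find $z$ and $\sigma$ for $\brho$, since their prime-to-$p$ parts then work for $\rho$.

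In the first case, after conjugation, the image lies in $\overline\FF_p^\times\GL_2(\FF)$ and contains $\SL_2(\FF)$. The latter is perfect and $H_\infty/\Q$ is solvable, which gives (ii). As its trace lies in $\FF_p^\times$, the matrix $\brho(s)$ belongs to $\GL_2(\FF)$. Hence $\brho(\sigma)=\mat u001$ for some $\sigma$. If $K\subset\Q(\mu_p)$, then $\sigma\notin G_K$ because $u$ is a non-square. Otherwise $K$ ramifies at a prime not dividing $pN$, and we may correct $\sigma$ by an inertia element there.

In the second case, $\brho$ is induced from a quadratic field $F$. Elements outside $G_F$ have trace zero, so $s\in G_F$ and $F$ is unramified at $p$. Thus some inertia element $y$ at a prime dividing $N$ lies outside $G_F$. By (Heeg), $y\in G_{H_\infty}$. The matrix $\brho(y)$ is antidiagonal of determinant one, so $\brho(y^2)=-1$. It shares no eigenvector with $\brho(sys^{-1}y^{-1})=\mathrm{diag}(r,r^{-1})$, which proves (ii). Finally, (H2) gives a prime $q\mid N^-$. Inertia at $q$ is unipotent, so $\brho$ is unramified at $q$, and $q^2\not\equiv1\bmod p$ by (H3). One of $\Frob_q$ and $z\Frob_q$ satisfies (iii).
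\end{proof}

Fix $z$ as in (ii). Let $K\subset H\subset H_\infty$, and let $M$ be a $\Z_p[G_H]$-module on which $z$ acts as $-1$. Since $z-1$ is invertible on $M$, each class in $H^1(H,M)$ contains exactly one cocycle vanishing at $z$. We call it the \emph{normalized cocycle}. It is functorial in $M$. In particular,
\begin{equation}\label{e:torsion}
H^1(H,M[a])=H^1(H,M)[a]\qquad\text{for every scalar }a.
\end{equation}
By Chebotarev's theorem applied to $z$, we may also fix a prime $q_0\nmid pN$, unramified in $K$, with $q_0\equiv1\bmod p$ and $a_{q_0}\equiv-2\bmod\varpi$.

\section{Quaternion algebras and admissible forms}
\subsection{Shimura sets and curves}
Let $\Delta$ be a square-free product of inert primes different from $p$, divisible by $N^-$. Write $\cO_K=\Z[\xi]$. A \emph{datum} of discriminant $\Delta$ consists of:
\begin{itemize}
\item a quaternion algebra $B\supset K$ over $\Q$ of discriminant $\Delta$;
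\item an Eichler order $\cR\supset\cO_K$ of level $N^+$, with an identification $\cR_p=M_2(\Z_p)$;
\item an element $\varsigma_0\in\GL_2(\Z_p)$ such that $\varsigma_0^{-1}\xi\varsigma_0=\mat{\Tr\xi}1{-\mathrm N\xi}0$.
\end{itemize}
Let $\su\subset\widehat\cR^\times$ be the group of elements whose $p$-component has the form $\mat a*0a$ modulo $p$. If $B$ is definite, put $X=B^\times\backslash\widehat B^\times/\su$. If $B$ is indefinite, let $X/\Q$ be the projective Shimura curve of level $\su$, let $J$ be its Jacobian, and let $\Ta J$ be the $p$-adic Tate module.

A double coset $\bigsqcup b_i\su$ acts on divisors by $[b]\mapsto\sum[bb_i]$. Let $\TT_\Delta$ be the abstract commutative ring generated by the operators $T_q$ for $q\nmid p\Delta N^+$, the operator $U_p$ with representatives $\mat pi01$ for $0\le i<p$, and the operators $\langle a\rangle$ given by $\mat a001$ for $a\in\Z_p^\times$. The self-dual twist of $f$ has the eigensystem
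\[
\lambda:\TT_\Delta\longrightarrow\cO,\qquad T_q\mapsto a_q,\quad U_p\mapsto\alpha,\quad\langle a\rangle\mapsto\epsilon(a).
\]
For $\Z_p$-modules, $\otimes_\lambda$ denotes the tensor product over $\TT_\Delta\otimes\Z_p$ along $\lambda$.

The reduced norm maps $X$ onto $Z=\Q_{>0}^\times\backslash\widehat\Q^\times/\nrd\su\cong\FF_p^\times/\FF_p^{\times2}$. The operator $T_q$ preserves the two fibres if $q$ is a square modulo $p$, and exchanges them otherwise. In the indefinite case the fibres are the geometric components, which are conjugate over $\Q$. Put
\[
\eta=T_{q_0}-q_0-1 .
\]
Then $\lambda(\eta)$ is a unit, and for any point $x$ the divisor $\eta x$ has degree zero on each fibre.

\subsection{Admissible forms}
Following \cite{BD}, a prime $\ell\nmid pN$ is \emph{$n$-admissible} if it is inert in $K$, $\ell^2\not\equiv1\bmod p$, and $a_\ell\equiv\pm(\ell+1)\bmod\varpi^n$. In particular $\ell\neq q_0$.

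\begin{defn}
Consider a datum for which $\Delta/N^-$ is a product of $n$-admissible primes. An \emph{$n$-admissible form} on it is
\begin{itemize}
\item[i)] an additive map $g:\Z[X]\to\cO_n$, if $B$ is definite,
\item[ii)] a $\Z_p[G_\Q]$-linear map $g:\Ta J\to T_n$, if $B$ is indefinite,
\end{itemize}
such that $g\circ t=\lambda(t)g$ for all $t\in\TT_\Delta$. We allow $g$ to be divisible by $\varpi$, or even zero. When $\Delta=N^-$ we also allow $n=\infty$, with values in $\cO$ or $T$.
\end{defn}

We evaluate an indefinite form at a point $x\in X(L)$, for $L$ a number field or a completion of one, by means of the Kummer map:
\[
g(x):=\lambda(\eta)^{-1}g_*\Kum(\eta x)\in H^1(L,T_n).
\]

Fix a datum of discriminant $N^-$. By the Jacquet--Langlands correspondence and newform theory, the $\lambda$-eigenspace of weight-two forms of level $\su$ in characteristic zero is a line. Indeed, the local invariants at $p$ have dimension two, and just one of the two $U_p$-eigenvalues is a unit. In the definite case, let $g_f$ be a generator that is $\cO$-valued and non-zero modulo $\varpi$. In the indefinite case, we get $\Ta J\otimes_\lambda E\cong V$. All stable lattices in $V$ are homothetic, so after scaling this gives a form $g_f:\Ta J\to T$ whose image spans $T$. In both cases $g_f$ is $\infty$-admissible.

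The next lemma takes the place of multiplicity one. Its proof is the argument of Boston--Lenstra--Ribet \cite{BLR}, carried out over $\cO_n$.

\begin{lemma}\label{l:BLR}
For any indefinite datum and finite $n$, the $\cO_n[G_\Q]$-module $Q=\Ta J\otimes_\lambda\cO_n$ is isomorphic to $T_n\otimes_{\cO_n}Q_0$, where $G_\Q$ acts trivially on $Q_0$.
\end{lemma}
\begin{proof}
Define an anti-involution of $\cO_n[G_\Q]$ by $\sigma^\dagger=\det\rho(\sigma)\sigma^{-1}$. The Eichler--Shimura relation and Chebotarev's theorem show that $y+y^\dagger=\Tr\rho(y)$ on $Q$ for every $y\in\cO_n[G_\Q]$. By (H2), the map $\cO_n[G_\Q]\to\End(T_n)$ is onto. Let $I$ be its kernel.

For $x\in I$, we have $x^\dagger=-x$ and $xy=-(xy)^\dagger=y^\dagger x$ on $Q$. Taking $y=x$ gives $x^2=0$ on $Q$. Expanding $xyy'$ in two ways gives $y^\dagger y'^\dagger x=y'^\dagger y^\dagger x$. So the two-sided ideal generated by all commutators kills $IQ$. This ideal maps onto the matrix ring $\End(T_n)$. It therefore contains some $1+x$ with $x\in I$, and $1+x$ is invertible on $Q$. Hence $IQ=0$, and Morita equivalence gives the result.
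\end{proof}

\section{Local cohomology and Selmer groups}
\subsection{Selmer groups}\label{s:selmer}
At an $n$-admissible prime $\ell$, fix a decomposition $T_n=\cO_n\oplus\cO_n(1)$ of $G_{K_\ell}$-modules, and put $F^+T_n=\cO_n(1)$ and $F^-T_n=T_n/F^+T_n$. Wherever $F^-$ is defined, a local class is \emph{ordinary} if its image in the cohomology of $F^-$ vanishes. We write $H^1_{\ord}$ and $H^1_\fin$ for the ordinary and the unramified classes.

As in \cite{LN}, $\Sel_{N^-}(K_m,T_n)$ consists of the classes that are ordinary above $pN^-$ and unramified elsewhere. The inverse limit over $m$ and $n$ is $\fS$. Identifying $T_n$ with $A[\varpi^n]$, the direct limit is $\Sel_{N^-}(K_\ac,A)$, which is cut out of $H^1(K_\ac,A)$ by the same conditions. Both $\fS$ and $\fX$ are finitely generated over $\Lambda$. Complex conjugation gives a $*$-semilinear automorphism of $\fX$, so the two usual $\Lambda$-structures on $\fX$ are isomorphic.

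Let $\bT=T\otimes_\cO\Lambda$, where $G_K$ acts on $\Lambda$ by the inverse of the tautological character. Shapiro's lemma gives $H^1(K,\bT)=\varprojlim H^1(K_m,T)$, and this module is torsion-free by \eqref{e:torsion}. Its elements are automatically unramified above $N^+$, since these places are finitely decomposed in $K_\ac$ \cite[Appendix B.3]{Rub}. Thus $\fS$ consists of the classes in $H^1(K,\bT)$ that are ordinary above $pN^-$ and unramified outside $pN$.

\subsection{Local cohomology}
\subsubsection{Admissible primes}
Let $\ell$ be $n$-admissible. As $p\nmid\ell^2-1$, evaluation at Frobenius and the valuation on $K_\ell^\times$ give
\begin{equation}\label{e:local}
H^1_\fin(K_\ell,T_n)=H^1(K_\ell,\cO_n)=\cO_n,\qquad H^1_{\ord}(K_\ell,T_n)=H^1(K_\ell,\cO_n(1))=\cO_n .
\end{equation}
The Tate pairing between these two modules is perfect. The following is a variant of the Chebotarev argument of \cite{BD}.

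\begin{lemma}\label{l:cheb}
Let $H$ be $K$ or some $H_m$, let $\FF$ be a finite field containing $\cO_1$, and let $0\neq c\in H^1(H,T_1\otimes\FF)$. For each $n$, there are infinitely many $n$-admissible $\ell$ such that $c$ is non-zero at some place above $\ell$.
\end{lemma}
\begin{proof}
Take $\sigma$ from Lemma~\ref{l:image}(iii), so that $\sigma^2\in G_H$. Put $c^\sigma(y)=\sigma^{-1}c(\sigma y\sigma^{-1})$, and choose $\delta=\pm1$ such that the class of $c'=c+\delta c^\sigma$ is non-zero. Replacing $\sigma$ by $z\sigma$ does not change this class, so we may assume that $\rho(\sigma)$ has eigenvalues $\delta$ and $\delta d$.

Let $L=H(T_n)$. The element $z$ is central in $\Gal(L/H)$ and acts as $-1$, so $H^1(L/H,T_1\otimes\FF)=0$. Hence $c'(G_L)\neq0$, and $c'(G_L)$ spans $T_1\otimes\FF$ by Lemma~\ref{l:image}(ii). Let $\pr$ be the projection onto the line $(T_1\otimes\FF)/(\sigma^2-1)$, on which $\sigma$ acts by $\delta$. For $y\in G_L$,
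\[
\pr c\big((y\sigma)^2\big)=\pr c'(y)+\pr c(\sigma^2).
\]
Choose $y$ for which this is non-zero. Every large prime with a Frobenius close enough to $y\sigma$ has the required properties.
\end{proof}

\subsubsection{Primes dividing $p\Delta$}
\begin{lemma}\label{l:p}
For $w\mid p$, the group $G_{K_{\ac,w}}$ acts non-trivially on $F^-T_1$.
\end{lemma}
\begin{proof}
The character has order prime to $p$, so it suffices to work over $K_w$. There it is ramified, unless $\epsilon^2=1$ and $p$ ramifies in $K$. In that case Frobenius acts by $\pm\alpha$, which is not $1$ modulo $\varpi$ by (H1).
\end{proof}

\begin{lemma}\label{l:kummer}
Let $g$ be an indefinite $n$-admissible form of discriminant $\Delta$, and let $P\in J(K_m)$. Then $g_*\Kum(P)$ is unramified outside $p\Delta N^+$ and ordinary above $p\Delta$.
\end{lemma}
\begin{proof}
We argue as in \cite[Proposition 4.7]{CH}. Outside $p\Delta N^+$, the Jacobian has good reduction. At $q\mid\Delta$ it is uniformized by a split torus over $K_q$ (see \S\ref{s:reduction}). Local Kummer classes then come from the Tate module $\Ta^+$ of the torus, a sum of copies of $\Z_p(1)$. We claim that $g(\Ta^+)\subset F^+T_n$. If $q^2\not\equiv1\bmod p$, this follows by comparing Frobenius eigenvalues. Otherwise $q\mid N^-$, and $T_n^{I_q}=F^+T_n$ by (H3).

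Now let $L$ be a completion of $K_m$ above $p$. The map $g$ factors through the localization $M$ of $\Ta J\otimes\cO$ at the maximal ideal given by $\lambda\bmod\varpi$. The space $M\otimes_\cO\overline\Q_p$ is a sum of representations attached to eigenforms with residual representation $\brho$, unit $U_p$-eigenvalue and $\langle a\rangle=\epsilon(a)$. The last equality holds because $\langle a\rangle$ has order prime to $p$. These are self-dual twists of ordinary forms of nebentype $\epsilon^2$. By \cite[Theorem 2]{Wil}, there is thus an exact sequence of $G_{\Q_p}$-lattices
\[
0\longrightarrow M^+\longrightarrow M\longrightarrow M^-\longrightarrow0
\]
in which inertia acts by $\epsilon\chi_\cyc$ on $M^+$ and by $\epsilon^{-1}$ on $M^-$. Since $\epsilon\omega\neq\epsilon^{-1}$, we have $g(M^+)\subset F^+T_n$, and every constituent of $M^-/\varpi$ is $F^-T_1$. Lemma~\ref{l:p} gives $H^0(L,M^-/\varpi)=0$, so $H^1(L,M^-)$ is torsion-free.

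The image of $\Kum(P)$ in $H^1(L,M^-[1/p])$ lies in the Bloch--Kato subgroup. This subgroup is zero by \cite[Corollary 3.8.4]{BK}, because $M^-[1/p]$ is potentially unramified and has no invariants. So $\Kum(P)$ vanishes in $H^1(L,M^-)$, and hence in $H^1(L,F^-T_n)$.
\end{proof}

\section{CM points and explicit reciprocity laws}
\subsection{Theta elements and Heegner classes}\label{s:cm}
For $b\in\widehat B^\times$, put $x(b)=[b]$ in the definite case. In the indefinite case put $x(b)=[\tau_\infty,b]$, where $\tau_\infty$ is the fixed point of $K^\times$ in the upper half-plane. Shimura's reciprocity law then reads $\sigma_ax(b)=x(ab)$. Set
\[
\varsigma_m=\varsigma_0\mat{p^m}001\in B_p^\times,\qquad x_m(a)=x(a\varsigma_m)\quad(a\in\widehat K^\times,\ m\geq1).
\]
We have
\[
\varsigma_m^{-1}(j+ip^m\xi)\varsigma_m=\begin{pmatrix}j+ip^m\Tr\xi&i\\-ip^{2m}\mathrm N\xi&j\end{pmatrix}.
\]
Hence $K\cap\varsigma_m\widehat\cR\varsigma_m^{-1}$ has conductor $p^m$, so the double cosets $K^\times\varsigma_m\su$ are distinct. The formula also shows that $x_m(a)$ depends only on $\sigma_a\in G_m$, and that $(1+ip^m\xi)\varsigma_{m+1}\su_p=\varsigma_m\mat pi01\su_p$. The elements $1+ip^m\xi\in K_p^\times$ with $0\leq i<p$ represent $\Gal(H_{m+1}/H_m)$. Therefore
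\[
\sum_{\sigma_u\in\Gal(H_{m+1}/H_m)}x_{m+1}(ua)=U_p\,x_m(a).
\]
For a definite, respectively indefinite, $n$-admissible form $g$, we may thus define
\begin{align*}
\theta(g)&=\varprojlim_m\ \alpha^{-m}\sum_{\sigma_a\in G_m}g(x_m(a))\,\sigma_a^{-1}|_{K_m}\in\Lambda/\varpi^n,\\
\kappa(g)&=\varprojlim_m\ \alpha^{-m}\operatorname{cor}_{H_m/K_m}g(x_m(1))\in H^1(K,\bT/\varpi^n).
\end{align*}
According to the parity of $N^-$, we put
\[
\mathscr L_f=\theta(g_f)\theta(g_f)^*\qquad\text{or}\qquad\kappa_\infty=\kappa(g_f).
\]
Lemma~\ref{l:kummer} shows that $\kappa_\infty\in\fS$.

\begin{remark}
These agree up to $\cO^\times$ with the objects of \cite{LN}. The theta element used there, due to Kohen--Pacetti \cite{KP}, writes $g_f$ as the product of $\epsilon^{-1}\circ\nrd$ and a primitive transfer of $f$. It sums over $\Gal(H_mF_\epsilon/K)$, where $F_\epsilon$ is cut out by $\epsilon$. Each term of $\theta(g_f)^*$ is thereby repeated $[H_1F_\epsilon:H_1]$ times, and this number divides $p-1$.

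Modulo $\varpi^n$, the Heegner class of \cite{LN} is given by our formula on the curve $X_n$ obtained by imposing the congruence in $\su$ modulo $p^n$. The role of $g$ is played by an identification of the $\lambda$-quotient of $\Ta J_n\otimes\cO_n$ with $T_n$, which is part of their definition. The composite of $g_f$ with the push-forward $\Ta J_n\to\Ta J$ factors through this quotient. By Schur's lemma, it is $u_n$ times their map for some $u_n\in\cO_n$. The cokernel of the push-forward is a quotient of the product of the deck groups of the components of the cover with principal level $p^n$. These components and their deck transformations are defined over $\Q(\mu_{p^n})$, so $z$ acts trivially on the cokernel. As $z=-1$ on $T_n$, the composite is onto and $u_n$ is a unit. By compactness, the two Heegner classes differ by an element of $\cO^\times$.
\end{remark}

\subsection{Reduction of Shimura curves}\label{s:reduction}
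Let $\ell\nmid p\Delta$ be inert in $K$, and fix $\overline K\hookrightarrow\overline K_\ell$. Two data of discriminants $\Delta$ and $\Delta\ell$ are \emph{linked} by an isomorphism $\widehat B^{(\ell)}\cong\widehat B'^{(\ell)}$ if it is the identity on $K$ and matches the remaining structure. Primes will denote objects attached to the second datum.

We recall the supersingular and the \v Cerednik--Drinfeld uniformizations, with their effect on CM points. See \cite{Car} and \cite[\S3]{CV} for (i), \cite{BC} and \cite[\S3]{CH} for (ii), and \cite[\S1]{Nek} for both.

\begin{theorem}\label{t:geom}
Every datum of discriminant $\Delta$ is linked to a datum of discriminant $\Delta\ell$ such that the following holds for all $b\in\widehat B^{(\ell)\times}$.
\begin{itemize}
\item[i)] If $B$ is indefinite, then $X$ has good reduction at $\ell$ and its supersingular points are rational over $\FF_{\ell^2}$. They are in $\TT_{\Delta\ell}$-equivariant bijection with $X'$, and $x(b)$ reduces to $x'(b)$.
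\item[ii)] If $B$ is definite, there is a $\TT_{\Delta\ell}$-equivariant isomorphism of rigid spaces over $K_\ell$,
\[
X'\cong B^\times\backslash\big(\Omega\times\Z/2\times\widehat B^{(\ell)\times}/\su^{(\ell)}\widehat\Q^{(\ell)\times}\big).
\]
Here $\Omega$ is the $\ell$-adic upper half-plane, and $B^\times$ acts on $\Z/2$ through $\ord_\ell\circ\nrd$. The point $x'(b)$ corresponds to $[\tau_\ell,0,b]$, where $\tau_\ell\in\Omega(K_\ell)$ is a fixed point of $K^\times$ independent of $b$.
\end{itemize}
\end{theorem}

In (ii), the reduction graph $\cG$ is obtained by replacing $\Omega$ with the Bruhat--Tits tree. For a vertex $v$ or an edge $e$, let $|v|$ or $|e|$ be the order of the stabilizer of a lift in $B^\times/\Q^\times$. These orders divide $12$, so they are units in $\cO$. Orient the edges, put $C=H_1(\cG,\Z)$, and pair $1$-chains by $\langle e,e'\rangle=|e|\delta_{e,e'}$.

The Jacobian $J'$ is uniformized, compatibly with its endomorphisms, by the split torus over $K_\ell$ with character group $C$. In particular $J'(K_\ell)=\Hom(C,K_\ell^\times)/C$, and there is an exact sequence
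\begin{equation}\label{e:toric}
0\longrightarrow\Ta^+=\Hom(C,\Z_p(1))\longrightarrow\Ta J'\longrightarrow C\otimes\Z_p\longrightarrow0 .
\end{equation}
The same is true of any of our Shimura curves at any prime dividing its discriminant. Points coming from $\Omega(K_\ell)$ specialize to vertices of $\cG$, and every vertex is reached. Let $D$ be a divisor supported on such points, of degree zero on each component. The description of the component group by Grothendieck and Raynaud (see \cite{Edi}) says that
\begin{equation}\label{e:raynaud}
\{\ord_\ell\circ\widetilde D:\widetilde D\in\Hom(C,K_\ell^\times)\text{ lifts }D\}=\{\langle c,\cdot\,\rangle:c\text{ a $1$-chain with }\partial c=\spe D\}.
\end{equation}

\subsection{Explicit reciprocity laws}\label{s:erl}
The next two theorems are our versions of the reciprocity laws of \cite{BD}. Let $g$ be an $n$-admissible form of discriminant $\Delta$, with $n$ finite, and let $\ell\nmid\Delta$ be $n$-admissible. We use the linked datum of Theorem~\ref{t:geom} and the identifications \eqref{e:local}. Since $\ell$ splits completely in $H_\infty/K$, Shapiro's lemma gives, for any indefinite form $g_1$,
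\begin{equation}\label{e:shapiro}
\res_\ell\kappa(g_1)=\varprojlim_m\ \alpha^{-m}\sum_{\sigma_a\in G_m}\res_\ell g_1(x_m(a))\,\sigma_a^{-1}|_{K_m}\in H^1(K_\ell,T_n)\otimes\Lambda .
\end{equation}

\begin{theorem}[First reciprocity law]\label{t:first}
If $g$ is definite, there is an $n$-admissible form $g'$ of discriminant $\Delta\ell$ such that $\res_\ell\kappa(g')=\theta(g)$ in $H^1_{\ord}(K_\ell,T_n)\otimes\Lambda=\Lambda/\varpi^n$.
\end{theorem}
\begin{proof}
\emph{Step 1: a cycle on $\cG$.} The vertex set of $\cG$ is $B^\times\backslash(\widehat B^\times/\su\widehat\Q^\times\times\Z/2)$. We identify it with $X\times\Z/2$ by $(b,i)\mapsto([b],i-\ord_\ell\nrd b)$. Then $x'(b)$ specializes to $(x(b),0)$ for $b\in\widehat B^{(\ell)\times}$. The $\ell+1$ neighbours of a lift of $(y,i)$ project to the divisor $(T_\ell y,i+1)$.

Write $a_\ell\equiv\delta(\ell+1)\bmod\varpi^n$ with $\delta=\pm1$, and put
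\[
\varphi(y,i)=\delta^ig(y),\qquad c_g=\sum_e|e|^{-1}\varphi(\partial e)\,e .
\]
An edge $e$ at $v=(y,i)$ has $|v|/|e|$ lifts at a given lift of $v$. So the coefficient of $v$ in $\partial c_g$ is
\[
|v|^{-1}\delta^i(\ell+1-\delta a_\ell)g(y)=0 .
\]
Thus $c_g\in H_1(\cG,\cO_n)=C\otimes\cO_n$. Evaluation at $c_g$ is a map $\mu:\Hom(C,\Z_p)\to\cO_n$, and $\mu(\langle c,\cdot\,\rangle)=\varphi(\partial c)$ for every $1$-chain $c$. By \eqref{e:raynaud},
\begin{equation}\label{e:mu}
\mu(\ord_\ell\circ\widetilde D)=\varphi(\spe D).
\end{equation}
Since the $|e|$ are units, the $\langle c,\cdot\,\rangle$ span $\Hom(C,\Z_p)$, and hence so do the $\ord_\ell\circ\widetilde D$. For $t\in\TT_{\Delta\ell}$, the element $t\widetilde D$ lifts $tD$, and $\varphi(\spe tD)=\lambda(t)\varphi(\spe D)$. It follows that $\mu\circ t=\lambda(t)\mu$.

\emph{Step 2: extension to the Tate module.} A Frobenius lift $\phi\in G_{K_\ell}$ acts by $\ell^2$ and $1$ on the two ends of \eqref{e:toric}. As $\ell^2-1$ is a unit, $\phi$ splits that sequence Hecke-equivariantly. Write $\Ta J'\otimes_\lambda\cO_n=T_n\otimes Q_0$ by Lemma~\ref{l:BLR}. Taking $\ell^2$-eigenspaces of $\phi$ gives
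\[
\Ta^+\otimes_\lambda\cO_n=\cO_n(1)\otimes Q_0 .
\]
By Step 1, the Tate twist $\mu(1):\Ta^+\to\cO_n(1)$ factors through this module. It is therefore $1\otimes\mu_0$ for a linear map $\mu_0:Q_0\to\cO_n$. Define
\[
g':\Ta J'\longrightarrow T_n\otimes Q_0\xrightarrow{\ 1\otimes\mu_0\ }T_n .
\]
This is an $n$-admissible form, and its restriction to $\Ta^+$ is $\mu(1)$.

\emph{Step 3: evaluation.} The Kummer class of $D$ over $K_\ell$ is the image of the Kummer class of $\widetilde D$ in $H^1(K_\ell,\Ta^+)$. By \eqref{e:mu}, the class $g'_*\Kum(D)$ is ordinary and equals $\varphi(\spe D)$. Taking $D=\eta x'(b)$ gives $\res_\ell g'(x'(b))=g(x(b))$. Each element of $G_m$ is represented by an idele trivial at $\ell$, so \eqref{e:shapiro} finishes the proof.
\end{proof}

\begin{theorem}[Second reciprocity law]\label{t:second}
If $g$ is indefinite, there is an $n$-admissible form $g'$ of discriminant $\Delta\ell$ such that $\res_\ell g(x_m(a))=g'(x'_m(a))$ for all $m$ and $a$. In particular $\res_\ell\kappa(g)=\theta(g')$ in $H^1_\fin(K_\ell,T_n)\otimes\Lambda=\Lambda/\varpi^n$.
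\end{theorem}
\begin{proof}
Regard $y\in X'$ as a supersingular point of $X$ over $\FF_{\ell^2}$, and put
\[
g'(y)=\lambda(\eta)^{-1}g_*\Kum(\eta y)\in H^1(\FF_{\ell^2},T_n)=\cO_n .
\]
All the maps involved are Hecke-equivariant, so $g'$ is $n$-admissible. The Kummer map commutes with reduction. The assertions now follow from Theorem~\ref{t:geom}(i) and \eqref{e:shapiro}.
\end{proof}

\section{The Euler system argument and specialization}
\subsection{The bound at a character}
Let $\chi:\Gamma\to\overline\Q_p^\times$ be a continuous character. Let $R$ be the ring of integers of $E(\chi)$ and $\pi$ a uniformizer. Lengths are taken over $R$. Put
\[
T_\chi=\bT\otimes_{\Lambda,\chi}R,\qquad V_\chi=T_\chi[1/p],\qquad A_\chi=V_\chi/T_\chi,\qquad W_k=T_\chi/\pi^k\cong A_\chi[\pi^k].
\]
Places $w\mid N^+$ have non-trivial Frobenius in $\Gamma$. After discarding finitely many $\chi$, we may therefore assume that $H^0(K_w,V_{\chi^{\pm1}})=0$ at all of them. Local duality and the Euler characteristic formula then show that all $H^i(K_w,T_\chi)$ are finite. Choose $\nu\geq0$ such that $\pi^\nu$ kills $H^2(K_w,T_\chi)$ for all $w\mid N^+$.

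Fix a finite $n$ such that $h:=\ord_\pi(\varpi^n)-\nu$ is positive. Let $\Delta/N^-$ be a product of $n$-admissible primes, and let $1\le k\leq h$. Define $S_\Delta(k)\subset H^1(K,W_k)$ to be the finite module of classes that are unramified outside $p\Delta N^+$, ordinary above $p\Delta$, and trivial in $H^1(K_w,A_\chi)$ for $w\mid N^+$. As $H^1(K_w,V_\chi)=0$, the last condition means that the class lifts to $H^1(K_w,T_\chi)$.

\begin{lemma}\label{l:selmer}
The following hold.
\begin{itemize}
\item[i)] For $j\leq k$, reduction maps $S_\Delta(k)$ to $S_\Delta(j)$, and the inclusion $W_j\subset W_k$ identifies $S_\Delta(j)$ with $S_\Delta(k)[\pi^j]$.
\item[ii)] Let $\ell\nmid\Delta$ be $n$-admissible, and put $a=\len\res_\ell S_\Delta(k)$ and $b=\len\res_\ell S_{\Delta\ell}(k)$. Then
\[
a+b\leq k,\qquad\len S_\Delta(k)=\len S_{\Delta\ell}(k)+a-b .
\]
\end{itemize}
\end{lemma}
\begin{proof}
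(i) The first claim is clear. By \eqref{e:torsion}, the second is a local question. Each local condition is vanishing in one of the groups $\Hom(I_w,W_k)$, $H^1(K_w,F^-W_k)$ or $H^1(K_w,A_\chi)$, and the group for $j$ injects into the group for $k$. Above $\Delta$ this holds because $F^-W_k$ has trivial action, and above $p$ it holds by Lemma~\ref{l:p}.

(ii) The map $\res_\ell$ has the same kernel on the two groups, which gives the equality. Complex conjugation identifies $S_\Delta(k)$ with its analogue for $\chi^{-1}$, whose coefficient module is the Tate dual of $W_k$. Away from $\ell$, the local conditions of that group are orthogonal to those of $S_{\Delta\ell}(k)$. Indeed, unramified classes are orthogonal, $F^+$ is isotropic, and above $N^+$ the pairing lifts to an $R$-valued pairing of finite modules. Since the local invariants sum to zero, the two images at $\ell$ are orthogonal. They lie in $H^1_\fin\cong R/\pi^k$ and $H^1_{\ord}\cong R/\pi^k$, which are perfectly paired. Hence $a+b\leq k$.
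\end{proof}

For an $n$-admissible form $g$ of discriminant $\Delta$, let $\zeta(g)$ be the image of $\theta(g)$ in $R/\pi^h$, or of $\kappa(g)$ in $H^1(K,W_h)$. In the second case $\zeta(g)\in S_\Delta(h)$. Away from $N^+$ this is Lemma~\ref{l:kummer}. At $w\mid N^+$, the class lifts to $W_{h+\nu}$, so the obstruction to lifting it to $T_\chi$ lies in $\pi^\nu H^2(K_w,T_\chi)=0$. In both cases, put
\[
t(g)=h-\len(R\,\zeta(g)).
\]
The proof below combines the division of Euler system classes in \cite{BD} with the length count of \cite[\S2.2]{How}.

\begin{proposition}\label{p:bound}
If $1\leq k\leq h-t(g)$, then
\[
\len S_\Delta(k)\leq\begin{cases}2t(g)&\text{if $g$ is definite},\\2t(g)+k&\text{if $g$ is indefinite}.\end{cases}
\]
\end{proposition}
\begin{proof}
We use induction on $\len S_\Delta(1)$, and write $t=t(g)$. If $\res_\ell S_\Delta(1)\neq0$, then Lemma~\ref{l:selmer}(ii) gives $\len S_{\Delta\ell}(1)=\len S_\Delta(1)-1$. For such $\ell$, the proposition may be applied to forms of discriminant $\Delta\ell$.

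Suppose that $g$ is indefinite. As $t<h$, some non-zero multiple of $\zeta(g)$ lies in $S_\Delta(1)$. Lemma~\ref{l:cheb} gives an $n$-admissible $\ell\nmid\Delta$ at which this multiple is non-zero. Then $\res_\ell$ is injective on $R\,\zeta(g)$, so the form $g'$ of Theorem~\ref{t:second} has $t(g')=t$. Hence
\[
\len S_\Delta(k)\leq\len S_{\Delta\ell}(k)+k\leq2t+k .
\]

Suppose that $g$ is definite. If $S_\Delta(1)=0$, then $S_\Delta(k)=0$. Otherwise, choose an $n$-admissible $\ell\nmid\Delta$ with $\res_\ell S_\Delta(1)\neq0$, and take $g'$ from Theorem~\ref{t:first}. Since $\res_\ell\zeta(g')=\zeta(g)$, we have $t':=t(g')\leq t$. By Lemma~\ref{l:selmer}(i), we may view $\zeta(g')$ as an element of $S_{\Delta\ell}(h-t')$. Its localization in $R/\pi^{h-t'}$ generates a module of length $h-t$, and so has valuation $t-t'$. Reducing this element modulo $\pi^k$ shows that $b\geq k-(t-t')$, whence $a\leq t-t'$. Therefore
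\[
\len S_\Delta(k)=\len S_{\Delta\ell}(k)+a-b\leq(2t'+k)+2(t-t')-k=2t.\qedhere
\]
\end{proof}

\subsection{Passage to the Iwasawa algebra}
As in \cite{BD}, we test divisibility one character at a time. ``Almost all'' means all but finitely many.

\begin{lemma}\label{l:weier}
Let $F,F'\in\Lambda$ with $F\neq0$. If $|\chi(F')|\leq|\chi(F)|$ for almost all $\chi$, then $F\mid F'$.
\end{lemma}
\begin{proof}
We may assume $F'\neq0$. By Weierstrass preparation, $F'/F$ is a unit times $\varpi^jP'/P$, where $P$ and $P'$ are distinguished polynomials. Boundedness near the roots of $P$ gives $P\mid P'$. Letting the variable approach the boundary of the unit disc gives $j\geq0$.
\end{proof}

If $g_f$ is definite, put $r=0$ and $\fc=\theta(g_f)\Lambda$. If $g_f$ is indefinite, put $r=1$, and let $\fc\subset\Lambda$ be the ideal generated by the coordinates of all values of the normalized cocycle of $\kappa_\infty$.

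\begin{proposition}\label{p:Lambda}
Suppose that $\fc\neq0$. Then $\rank_\Lambda\fS=\rank_\Lambda\fX=r$, and $\Char_\Lambda(\fX_\tor)$ divides $(c^2)$ for every $c\in\fc$.
\end{proposition}
\begin{proof}
For almost all $\chi$ we have $\chi(\fc)R=\pi^{t_\chi}R$ with $t_\chi$ finite. Then $t(g_f\bmod\varpi^n)=t_\chi$ for all large $n$. Letting $n$ grow in Proposition~\ref{p:bound}, we get
\begin{equation}\label{e:bound}
\len S_{N^-}(k)\leq rk+2t_\chi\qquad\text{for all }k .
\end{equation}

\emph{Control.} Let $S_\chi\subset H^1(K,A_\chi)$ consist of the classes that are ordinary above $pN^-$ and unramified elsewhere. Restriction gives $H^1(K,A_\chi)\cong H^1(K_\ac,A_\chi)^\Gamma$, because $z\in G_{K_\ac}$. The local conditions can be tested over $K_\ac$. Indeed, $K_\ac/K$ is unramified outside $p$, the places above $N^-$ split completely, and Lemma~\ref{l:p} applies above $p$. Hence $S_\chi$ is dual to $\fX_\chi:=\fX\otimes_\chi R$. By \eqref{e:torsion}, there is an exact sequence
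\begin{equation}\label{e:control}
0\longrightarrow S_{N^-}(k)\longrightarrow S_\chi[\pi^k]\longrightarrow\bigoplus_{w\mid N^+}A_\chi^{I_w}/(\Frob_w-1).
\end{equation}
The operator $\Frob_w-1$ is bijective on $V_\chi^{I_w}$, and so is surjective on the divisible part of $A_\chi^{I_w}$. Let $\Phi_w$ be the finite quotient of $A^{I_w}$ by its divisible part. The last term of \eqref{e:control} is then $\cD\otimes_\chi R$, where
\[
\cD=\bigoplus_{w\mid N^+}(\Phi_w\otimes_\cO\Lambda)/(\Frob_w-1).
\]
This $\Lambda$-module is finite, since it is killed by a power of $\varpi$ and by $\gamma-1$ for some $1\neq\gamma\in\Gamma$.

\emph{Ranks.} For almost all $\chi$ we have $\rank_R\fX_\chi=\rank_\Lambda\fX$, so \eqref{e:control} gives $\len S_{N^-}(k)=k\rank_\Lambda\fX+O(1)$. Thus $\rank_\Lambda\fX\leq r$ by \eqref{e:bound}. If $j$ elements of $\fS$ are linearly independent, the values of their normalized cocycles have a non-zero $j\times j$ minor. For almost all $\chi$ this minor stays non-zero, and the images of these elements in $S_{N^-}(k)$ span a module of length $jk+O(1)$. Hence $\rank_\Lambda\fS\leq\rank_\Lambda\fX\leq r$. When $r=1$, the torsion-free module $\fS$ contains $\kappa_\infty\neq0$. So both ranks equal $r$.

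\emph{Divisibility.} Let $F$ generate $\Char_\Lambda(\fX_\tor)$. Localizing at height-one primes shows that the $r$-th Fitting ideal of $\fX$ lies in $(F)$. Fitting ideals commute with base change. Combining this with \eqref{e:bound} and \eqref{e:control} for large $k$, we obtain, for almost all $\chi$,
\[
\ord_\pi\chi(F)\leq\len(\fX_\chi)_\tor\leq2t_\chi+\len(\cD\otimes_\chi R)\leq\ord_\pi\chi(c^2d)
\]
for all $c\in\fc$ and $d\in\Fitt_\Lambda(\cD)$. Lemma~\ref{l:weier} gives $F\mid c^2d$. As $\cD$ is finite, no height-one prime contains $\Fitt_\Lambda(\cD)$. Therefore $F\mid c^2$.
\end{proof}

\section{Main conjectures}
\subsection{The definite case}
We use the following special case of \cite[Corollary 2.10]{CV}.

\begin{theorem}[Cornut--Vatsal]\label{t:CV}
Let $B\supset K$ be definite and split at $p$, and let $\su'\subset\widehat B^\times$ be a compact open subgroup. Let $r_1,\dots,r_j\in\widehat K^\times$ be pairwise distinct modulo $K^\times\Q_p^\times\widehat K^{(p)\times}$. For $b\in B_p^\times$ outside finitely many double cosets $K^\times b\,\su'$, the tuples
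\[
([r_iab])_i\in(B^\times\backslash\widehat B^\times/\su')^j,\qquad a\in\widehat K^\times,
\]
include every $(y_i)_i$ such that $\nrd y_i=\nrd(r_ib)$ in $\Q^\times_{>0}\backslash\widehat\Q^\times/\nrd\su'$ for all $i$.
\end{theorem}

The deduction of the next result follows Vatsal \cite{Vat}, in the form given in \cite{CH2} and \cite[\S7.2]{LN}.

\begin{proposition}\label{p:theta}
If $g\neq0$ is a definite $n$-admissible form, with $n\leq\infty$, then $\theta(g)\neq0$.
\end{proposition}
\begin{proof}
Dividing $g$ by the largest possible power of $\varpi$ and reducing, we may assume $n=1$. For each prime $q\neq p$ ramified in $K$, choose a uniformizer $\pi_q\in K_q^\times$. Let $\Pi$ be the set of square-free products of the $\pi_q$.

\emph{Step 1.} We claim that $\Pi$ maps bijectively onto the group $G_{\rm gen}$ of torsion elements in the image of $\widehat K^{(p)\times}\to G_\infty$. Suppose that $a\in\widehat K^{(p)\times}$ lies in $K^\times\widehat\Q^\times\widehat\cO_K^{(p)\times}$. Its factor in $K^\times$ then lies in $K\cap\Q_p=\Q$, so the ideal of $a$ is rational. This proves injectivity. It also shows that if $\sigma_a$ is torsion, the ideal of $a$ is invariant under conjugation. Such an ideal is a rational ideal times the ideal of an element of $\Pi$, which proves surjectivity.

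\emph{Step 2.} Let $\su'=\su\cap\bigcap_q\pi_q\su\pi_q^{-1}$. It is an Iwahori subgroup at each $q$ as above, so $\nrd\su'=\nrd\su$. Let $\psi:B^\times\backslash\widehat B^\times/\su'\to\cO_1$ satisfy $T_{q'}\psi=a_{q'}\psi$ for all $q'\nmid p\Delta N^+$ unramified in $K$. We claim that if $\psi$ is constant on one fibre over $Z$, then $\psi=0$. Applying $\eta$ shows that $\psi$ vanishes on that fibre. Lemma~\ref{l:image}(i) gives a prime $q'$ that is a non-square modulo $p$ and for which $a_{q'}$ is a unit. Applying $T_{q'}$ shows that $\psi$ vanishes on the other fibre.

Suppose also that $\psi$ is invariant under $\cR_q^\times\cong\GL_2(\Z_q)$ and that $\psi(b)+\psi(b\pi_q)=0$ for all $b$. Then $\psi$ is invariant under $\pi_q\cR_q^\times\pi_q^{-1}$ as well, and hence under $\SL_2(\Q_q)$. By strong approximation it factors through $Z$, so it is zero. Applying this to one $q$ after another, we find that
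\[
\psi_g(b):=\sum_{d\in\Pi}g([bd])
\]
is non-zero. It is therefore constant on neither fibre.

\emph{Step 3.} Let $r_1,\dots,r_j$ represent $G_\tor/G_{\rm gen}$. By Step 1, they satisfy the hypothesis of Theorem~\ref{t:CV}. For large $m$ we have $\Gal(H_m/K_m)=G_\tor$, so $\theta(g)=0$ would imply
\[
\sum_i\psi_g(r_ia\varsigma_m)=0\qquad\text{for all }a\in\widehat K^\times .
\]
For large $m$, Theorem~\ref{t:CV} applies to $b=\varsigma_m$. It lets the first argument range over a whole fibre while the others stay fixed. Then $\psi_g$ is constant on that fibre, contrary to Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $\theta=\theta(g_f)$, which is non-zero by Proposition~\ref{p:theta}. By Proposition~\ref{p:Lambda}, the modules $\fS$ and $\fX$ are torsion, and a generator $F$ of $\Char_\Lambda(\fX)$ divides $\theta^2$. As $\fS$ is torsion-free, it vanishes. We conclude as in \cite{LN}. Complex conjugation gives $(F^*)=(F)$, so $F^2$ divides $(\theta\theta^*)^2$. Hence $F\mid\mathscr L_f$.
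\end{proof}

\subsection{The indefinite case}
Suppose now that $g_f$ is indefinite. The use of supersingular reduction to detect Heegner points is due to Cornut \cite{Cor} and Vatsal \cite{Vat}. We choose the prime of reduction so that the level-raised form is visibly non-zero.

\begin{proposition}\label{p:kappa}
We have $\kappa_\infty\neq0$.
\end{proposition}
\begin{proof}
Let $\mathfrak p=\ker\lambda\subset\TT_{N^-}$ and $\cA=J/\mathfrak pJ$. The ring $\TT_{N^-}/\mathfrak p$ is an order in a number field $E_0$. The form $g_f$ factors through $\Ta\cA$ and identifies $\Ta\cA\otimes_\lambda E$ with $V$.

Since $\eta$ is an isogeny of $\cA$, the morphism $X\to\cA$ given by $x\mapsto\eta x$ is non-constant. It has finite fibres, as $X$ is connected over $\Q$. Inert primes split completely in $H_\infty/K$, so reduction at two large inert primes shows that $\cA(H_\infty)_\tor$ is finite. The points $x_m(1)$ are distinct, so $\eta x_m(1)$ has infinite order in $\cA(H_m)$ for some $m$. It is then non-zero in $(\cA(H_m)\otimes\Q)\otimes_{E_0}E$, which the Kummer map embeds in $H^1(H_m,V)$. Thus $g_f(x_m(1))\neq0$.

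Write the normalized cocycle of $g_f(x_m(1))$ as $\varpi^{n-1}c$ with $c\not\equiv0\bmod\varpi$. Lemma~\ref{l:cheb} gives an $n$-admissible $\ell$ such that $c\bmod\varpi$ is non-zero at a place above $\ell$. By \eqref{e:local}, the class $\varpi^{n-1}c\bmod\varpi^n$ is non-zero there too. Put $g=g_f\bmod\varpi^n$. As $G_m$ permutes the places above $\ell$ transitively, $\res_\ell g(x_m(a))\neq0$ for some $a$. The form $g'$ of Theorem~\ref{t:second} is therefore non-zero, and $\res_\ell\kappa(g)=\theta(g')\neq0$ by Proposition~\ref{p:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We saw in \S\ref{s:selmer} that $\fS$ is torsion-free. Propositions~\ref{p:kappa} and \ref{p:Lambda} give the ranks. They also give $\Char_\Lambda(\fX_\tor)\mid(c_0^2)$, where $c_0$ is a greatest common divisor of the elements of $\fc$.

Dividing the normalized cocycle of $\kappa_\infty$ by $c_0$ gives $\kappa_0\in H^1(K,\bT)$ with $c_0\kappa_0=\kappa_\infty$. The conditions defining $\fS$ are vanishing in $\Hom(I_w,\bT)$ for $w\nmid pN$, and in $H^1(K_w,F^-\bT)$ for $w\mid pN^-$. All these modules are torsion-free. Above $N^-$ this holds because $F^-\bT$ has trivial action. Above $p$ it holds because no quotient of $F^-\bT$ has non-zero invariants, by Lemma~\ref{l:p}. Hence $\kappa_0\in\fS$. Thus $\fS/\Lambda\kappa_\infty$ contains $\Lambda\kappa_0/\Lambda\kappa_\infty\cong\Lambda/(c_0)$, and $(c_0)$ divides $\Char_\Lambda(\fS/\Lambda\kappa_\infty)$.
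\end{proof}

\end{document}
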